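\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\argmax}{\mathop{\rm argmax}\limits}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{A Short Proof of Strong Consistency\\ for Bayesian Community Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of van der Pas and van der Vaart that, in a stochastic block model on $n$ nodes with a known number of classes, the posterior mode under Dirichlet and beta priors is strongly consistent. The proof is one union bound supported by two elementary lemmas. It handles dense and sparse graphs together and does not pass through weak consistency. It also requires less: the expected degree need only exceed a large multiple of $\log n$, instead of growing faster than $(\log n)^2$, and edge probabilities equal to $0$ or $1$ are allowed.
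\end{abstract}

\section{Introduction}
In the stochastic block model (SBM) of \citet{Holland1983}, every node of a network carries a hidden class label, and two nodes are joined with a probability determined by their two labels. \emph{Community detection} is the task of reconstructing the classes from the edges. A method is \emph{strongly consistent} if, with probability tending to one, it does so without a single error.

Many methods maximize a criterion, or \emph{modularity}, over all labellings. The likelihood modularity of \citet{Bickel2009}, studied further by \citet{Zhao2012} and \citet{Bickel2015}, eliminates the unknown edge probabilities by maximization. The Bayesian approach of \citet{Nowicki2001} and \citet{McDaid2013} eliminates them, along with the class proportions, by integration. \Citet{vdPvdV} proved that the resulting posterior mode is strongly consistent for any fixed number of classes, with no ordering imposed on the edge probabilities, provided the expected degree grows faster than $(\log n)^2$. Their proof first passes to the likelihood modularity by Stirling's formula and then has two stages. Uniform concentration and a compactness argument give weak consistency. A local expansion of the limiting criterion and a second concentration inequality then remove the remaining errors.

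The closest later result is that of \citet{Cerqueira2023}. They reach degrees of order $\log n$ for the likelihood modularity and for an integrated likelihood without the prior on the labels, both maximized over labellings in which every class has linear size. Their analysis also goes through a limiting criterion, concentration around it, and weak consistency. Other results on posterior consistency concern submodels: one within-class and one between-class probability \citep{Geng2019,Zhuo2021}, or a diagonally dominant matrix with a prior adapted to it \citep{Jiang2021}. For two classes and \emph{known} edge probabilities, \citet{Kleijn2021} have a direct argument, in which Hellinger affinities weighted by square roots of prior odds are summed over the wrong labellings.

We show that a direct argument of this last kind proves the full theorem of \citet{vdPvdV}, with the edge probabilities unknown and unstructured. The main observation is that a labelling with $m$ errors has affinity with the truth that is exponentially small in $m$ times the expected degree, \emph{whichever} matrix of edge probabilities it is paired with. There is therefore no need to show first that this matrix, or the labelling, is approximately right. Not knowing the matrix costs only a power of $n$, which the union bound absorbs.

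The tools are familiar. Square roots of likelihood ratios are used in this way by \citet{Barron1991} and \citet{Walker2004}. The count of errors in Lemma~\ref{lem:affinity} adapts the usual analysis of the $k$-means step in spectral clustering \citep{Rohe2011,Lei2015}. The proof of Lemma~\ref{lem:average} uses the shrinking device that \citet{Blum1999} applied to universal portfolios, and a Lipschitz property of the log prior on the labels is also used by \citet{Geng2019}. Our contribution is to combine these into a one-stage proof. Every step is proved below, and no result of the cited papers is assumed.

Section~\ref{sec:SBM} fixes the notation. Section~\ref{sec:bayes} defines the estimator, states the theorem and compares its assumptions with those in the literature. Section~\ref{sec:discussion} notes a consequence for the full posterior and a limitation of the method. The Appendix contains the proofs.

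\section{The Stochastic Block Model}\label{sec:SBM}
There are $n\ge2$ nodes and a fixed, known number $K$ of classes. We take $K\ge2$, as there is nothing to recover when $K=1$. The parameters are a probability vector $\pi=(\pi_1,\dots,\pi_K)$ and a symmetric $K\times K$ matrix $P$ with entries in $[0,1]$. The adjacency matrix $A$ of an undirected graph without loops is drawn in two steps:
\begin{enumerate}
\item The labels $Z_1,\dots,Z_n\in\{1,\dots,K\}$ are sampled independently from $\pi$.
\item Conditionally on $Z=(Z_1,\dots,Z_n)$, the entries $A_{ij}$, $i<j$, are independent Bernoulli variables with means $P_{Z_iZ_j}$.
\end{enumerate}
The matrix $P$ may depend on $n$, while $\pi$ does not. We write $\rho_n=\sum_{a,b}\pi_a\pi_bP_{ab}$ for the edge density and $\lambda_n=(n-1)\rho_n$ for the \emph{expected degree}. Probability and expectation given $Z=z$ are denoted by $\PP_z$ and $\E_z$.

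For a labelling $e\in\{1,\dots,K\}^n$ and a symmetric $K\times K$ matrix $W$ with entries in $[0,1]$, the likelihood is
\[
L(e,W)=\prod_{i<j}W_{e_ie_j}^{A_{ij}}\,(1-W_{e_ie_j})^{1-A_{ij}},
\]
with $0^0=1$. In particular $L(z,P)$, as a function of $A$, is the probability mass function of $\PP_z$, and so it is positive $\PP_z$-almost surely. We identify $W$ with the point $(W_{ab})_{a\le b}$ of $[0,1]^D$, where $D=K(K+1)/2$. Finally, $n_a(e)$ counts the nodes to which $e$ gives label $a$, $n_{ab}(e)$ counts the unordered pairs of nodes with labels $a$ and $b$, and $O_{ab}(e)$ counts the edges among these pairs.

\section{Bayesian Approach to Community Detection}\label{sec:bayes}
The prior and the estimator in Sections~\ref{sec:prior} and~\ref{sec:modularity} are those of \citet{vdPvdV}. Section~\ref{sec:similarity} isolates the one property of the beta prior that we need. Section~\ref{sec:ident} makes identifiability quantitative, and Section~\ref{sec:results} contains the theorem.

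\subsection{The prior}\label{sec:prior}
Fix $\alpha,\beta_1,\beta_2>0$. The class proportions receive a ${\rm Dir}(\alpha,\dots,\alpha)$ prior. Independently, the matrix of edge probabilities receives the prior $\Pi$ on $[0,1]^D$ under which the coordinates are independent ${\rm Beta}(\beta_1,\beta_2)$ variables. Given these parameters, labels and edges are drawn as in Section~\ref{sec:SBM}. Integrating out the parameters leaves
\begin{equation}\label{eq:marginals}
p(e)=\frac{\Gamma(K\alpha)}{\Gamma(\alpha)^K\,\Gamma(n+K\alpha)}\prod_{a}\Gamma\bigl(n_a(e)+\alpha\bigr),
\qquad
p(A\mid e)=\int L(e,W)\,d\Pi(W).
\end{equation}
Both quantities are strictly positive.

\subsection{The Bayesian modularity}\label{sec:modularity}
The posterior probability $p(e\mid A)$ is proportional to $p(e)\,p(A\mid e)$. Up to an additive term that does not involve $e$, the function $n^{-2}\log p(e\mid A)$ equals the \emph{Bayesian modularity}
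\[
Q_B(e)=\frac1{n^2}\sum_{a\le b}\log B\bigl(O_{ab}(e)+\beta_1,\,n_{ab}(e)-O_{ab}(e)+\beta_2\bigr)
+\frac1{n^2}\sum_a\log\Gamma\bigl(n_a(e)+\alpha\bigr),
\]
where $B$ is the beta function. The maximum a posteriori (MAP) classifier is
\[
\widehat e=\argmax_e Q_B(e)=\argmax_e p(e\mid A).
\]
The maximum is over all $K^n$ labellings, and ties may be broken in any way. The closed form of $Q_B$ is useful for computation, but the proof works with \eqref{eq:marginals}.

\subsection{Comparison with the likelihood modularity}\label{sec:similarity}
The \emph{likelihood modularity} is $Q_{ML}(e)=n^{-2}\log\max_W L(e,W)$. An average over $W$ is at most the maximum. The following lemma gives the reverse inequality up to a power of $n$.

\begin{lem}\label{lem:average}
There is a constant $C_0>0$, depending only on $K,\beta_1,\beta_2$, such that for all $n\ge2$, all $A$ and $e$, and all $t\in(0,1]$,
\[
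\max_W L(e,W)^t\le n^{C_0}\int L(e,W)^t\,d\Pi(W).
\]
\end{lem}

For $t=1$ this says that $n^{-2}\log p(A\mid e)$ is within $C_0(\log n)/n^2$ of $Q_{ML}(e)$, a bound of a kind well known in universal coding \citep{KT1981}. We also use $t=1/2$, which allows a square root to be moved inside the integral in \eqref{eq:marginals}.

\subsection{Identifiability and consistency}\label{sec:ident}
Renaming the classes does not change $Q_B$, so errors are counted after the best renaming:
\[
d(e,z)=\min_\sigma\#\{i:\sigma(e_i)\ne z_i\},
\]
where $\sigma$ ranges over the permutations of $\{1,\dots,K\}$. The classifier $\widehat e$ is \emph{strongly consistent} if $\PP\bigl(d(\widehat e,Z)=0\bigr)\to1$ as $n\to\infty$.

When all coordinates of $\pi$ are positive, which we write as $\pi>0$, the pair $(P,\pi)$ is \emph{identifiable} if the rows of $P$ are pairwise distinct. This is equivalent to positivity of
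\[
\Delta(P)=\min_{a\ne b}\,\max_c\,\bigl(\sqrt{P_{ac}}-\sqrt{P_{bc}}\bigr)^2 .
\]
We use the same definitions for any symmetric matrix $S$ with nonnegative entries. Sparsity enters the proof only through the identity $\Delta(\rho S)=\rho\,\Delta(S)$.

\subsection{Consistency result and assumptions}\label{sec:results}

\begin{thm}[strong consistency]\label{thm:strong}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{dense} Let $(P,\pi)$ be fixed and identifiable, with $\pi>0$. Then the MAP classifier $\widehat e$ is strongly consistent.
\item\label{sparse} Let $P=\rho_nS$, with $(S,\pi)$ fixed and identifiable and $\pi>0$. There is a constant $M$, depending only on $S,\pi,\alpha,\beta_1,\beta_2$, such that $\widehat e$ is strongly consistent whenever $\lambda_n\ge M\log n$ for all large $n$. In particular this holds if $\lambda_n\gg(\log n)^2$.
\end{enumerate}
\end{thm}

This contains the main theorem of \citet{vdPvdV}, which is Theorem~3.2 in the 2016 arXiv version. That theorem assumes in addition that $0<P<1$ in the dense case \ref{dense}, and that $S>0$ and $\lambda_n\gg(\log n)^2$ in the sparse case \ref{sparse}. The second logarithm arises there in the proof of weak consistency, because $x\log x$ is not Lipschitz at zero. The present proof never expands a log likelihood, so the issue does not come up.

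The order $\log n$ cannot be lowered. When $\rho_n$ is a small enough multiple of $(\log n)/n$, no method is strongly consistent, even with known parameters \citep{Abbe2015}.

Theorem~\ref{thm:strong} holds equally for any maximizer of $Q_{ML}$; the one change needed is given after the proof. Unlike in \citet{Cerqueira2023}, the class sizes of the candidate labellings need not be restricted. On the other hand, they obtain the optimal constant for their restricted maximum likelihood estimator, whereas our $M$ is far from optimal.

\section{Discussion}\label{sec:discussion}
The argument controls the whole posterior as well as its mode. The variable $T(e)$ in the proof satisfies $p(e\mid A)\le\sqrt{p(e\mid A)}\le T(e)$. Hence \eqref{eq:sum} also bounds the expected posterior mass of all wrong labellings. Under the conditions of Theorem~\ref{thm:strong}, the posterior probability of the true partition therefore tends to one in probability.

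The price of the short proof is the size of $M$. The power of $n$ in Lemma~\ref{lem:average} is paid even by labellings with a single error, and the constant in Lemma~\ref{lem:affinity} is crude. The argument thus does not decide whether the posterior mode attains the exact threshold of \citet{Abbe2015}.

\appendix
\section{Proofs}
We prove Theorem~\ref{thm:strong} first, and then the two lemmas that it uses.

\subsection{Strong consistency}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Put $\gamma=\frac12\min_a\pi_a$ and let $n\ge4/\gamma$. By the law of large numbers, $\min_an_a(Z)\ge\gamma n$ with probability tending to one. So it suffices to show that $\PP_z\bigl(d(\widehat e,z)\ge1\bigr)\to0$, uniformly over $z$ with $\min_an_a(z)\ge\gamma n$. Fix such a $z$ and set
\[
T(e)=\sqrt{\frac{p(e\mid A)}{p(z\mid A)}}=\sqrt{\frac{p(e)}{p(z)}}\,\sqrt{\frac{p(A\mid e)}{p(A\mid z)}}.
\]
Since $T(\widehat e)\ge1$,
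\begin{equation}\label{eq:union}
\PP_z\bigl(d(\widehat e,z)\ge1\bigr)\le\sum_{e:\,d(e,z)\ge1}\E_zT(e).
\end{equation}

Let $d(e,z)=m\ge1$. Then $e$ is obtained from $z$ by moving $m$ nodes to other classes and renaming the classes, so there are at most $K!\,(Kn)^m$ such $e$. By \eqref{eq:marginals}, renaming leaves the prior probability unchanged, and moving a node from a class of size $u\ge1$ to a class of size $v$ multiplies it by $(v+\alpha)/(u-1+\alpha)\le1+n/\alpha$. Hence $p(e)/p(z)\le(1+n/\alpha)^m$. Next, Lemma~\ref{lem:average} with $t=1/2$ and with $t=1$ gives
\[
\sqrt{p(A\mid e)}\le\max_W\sqrt{L(e,W)}\le n^{C_0}\int\sqrt{L(e,W)}\,d\Pi(W),
\qquad
p(A\mid z)\ge n^{-C_0}L(z,P).
\]
Therefore, $\PP_z$-almost surely,
\begin{equation}\label{eq:T}
T(e)\le(1+n/\alpha)^{m/2}\,n^{3C_0/2}\int\sqrt{\frac{L(e,W)}{L(z,P)}}\,d\Pi(W).
\end{equation}
By Lemma~\ref{lem:affinity}, the integrand has expectation at most $\exp\bigl(-\gamma^2n\Delta(P)\,m/32\bigr)$ for every $W$, and hence so does the integral. Choose $C$, depending only on $K,\alpha,\beta_1,\beta_2$, such that $K!\,Kn\,(1+n/\alpha)^{1/2}\,n^{3C_0/2}\le n^C$ for all $n\ge2$. Summing over $e$ yields
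\begin{equation}\label{eq:sum}
\sum_{e:\,d(e,z)\ge1}\E_zT(e)\le\sum_{m=1}^nx_n^m,
\qquad\text{where}\quad x_n=n^C\exp\bigl(-\gamma^2n\Delta(P)/32\bigr).
\end{equation}
This bound does not depend on $z$, and it tends to zero if $x_n\to0$. In case \ref{dense} this is so because $\Delta(P)$ is a positive constant. In case \ref{sparse} we have $n\Delta(P)=n\rho_n\Delta(S)\ge\lambda_n\Delta(S)$, so that $x_n\le1/n$ as soon as $\lambda_n\ge M\log n$ with $M=32(C+1)/\bigl(\gamma^2\Delta(S)\bigr)$.
\end{proof}

For a maximizer of $Q_{ML}$, take instead $T(e)=\max_W\sqrt{L(e,W)/L(z,P)}$. This is at least $1$ at the maximizer, which gives \eqref{eq:union}, and it satisfies \eqref{eq:T} by Lemma~\ref{lem:average} with $t=1/2$.

\subsection{Supporting lemmas}

\begin{lem}\label{lem:affinity}
Suppose that $\min_an_a(z)\ge\gamma n\ge4$. Then, for every labelling $e$ and every $W\in[0,1]^D$,
\[
\E_z\sqrt{\frac{L(e,W)}{L(z,P)}}\le\exp\bigl(-\gamma^2n\Delta(P)\,d(e,z)/32\bigr).
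\]
\end{lem}

\begin{proof}
Write $\Delta=\Delta(P)$. By independence, the expectation is a product over the pairs $i<j$. With $p=P_{z_iz_j}$ and $w=W_{e_ie_j}$, the factor of such a pair is
\[
\sqrt{pw}+\sqrt{(1-p)(1-w)}\le\sqrt{pw}+1-\tfrac12(p+w)=1-\tfrac12\bigl(\sqrt p-\sqrt w\bigr)^2 .
\]
Since $1-x\le\exp(-x)$, the expectation is at most $\exp\bigl(-\frac14\sum_ir_i\bigr)$, where
\[
r_i=\sum_{j\ne i}\Bigl(\sqrt{P_{z_iz_j}}-\sqrt{W_{e_ie_j}}\Bigr)^2 .
\]
Call node $i$ \emph{bad} if $r_i\ge\gamma n\Delta/8$, and \emph{good} otherwise. It suffices to show that there are at least $\gamma\,d(e,z)$ bad nodes.

We claim that good nodes with the same label under $e$ have the same label under $z$. Suppose that $e_i=e_k$ and $z_i\ne z_k$, and pick a class $c$ with $\bigl(\sqrt{P_{z_ic}}-\sqrt{P_{z_kc}}\bigr)^2\ge\Delta$. At least $\gamma n-2\ge\gamma n/2$ nodes $j\notin\{i,k\}$ have $z_j=c$. For each of them $W_{e_ie_j}=W_{e_ke_j}$, so by the inequality $(x-s)^2+(y-s)^2\ge\frac12(x-y)^2$ the $j$th terms of $r_i$ and $r_k$ add up to at least $\Delta/2$. Thus $r_i+r_k\ge\gamma n\Delta/4$, and $i$ and $k$ are not both good. This proves the claim.

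If some class of $z$ consists entirely of bad nodes, then there are at least $\gamma n\ge\gamma\,d(e,z)$ bad nodes. Otherwise, choose a good representative from each class of $z$. By the claim, the $K$ representatives have distinct labels under $e$, so they use up all $K$ labels, and there is a permutation $\sigma$ with $\sigma(e_i)=z_i$ for each representative $i$. Any good node $k$ shares its label under $e$ with a representative, and so $\sigma(e_k)=z_k$, again by the claim. The number of bad nodes is then at least $d(e,z)\ge\gamma\,d(e,z)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
Let $V$ maximize $L(e,\cdot)$ over $[0,1]^D$, put $\eps=n^{-2}$, and consider the cube
\[
\mathcal W=\bigl\{(1-\eps)V+\eps U:\ U\in[\tfrac13,\tfrac23]^D\bigr\}\subset[0,1]^D .
\]
Every $W\in\mathcal W$ has $W_{ab}\ge(1-\eps)V_{ab}$ and $1-W_{ab}\ge(1-\eps)(1-V_{ab})$, whence
\[
L(e,W)\ge(1-\eps)^{n(n-1)/2}L(e,V)\ge\tfrac12L(e,V).
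\]
It follows that $\int L(e,W)^t\,d\Pi(W)\ge\frac12\,\Pi(\mathcal W)\,L(e,V)^t$. On $\mathcal W$, both $W_{ab}$ and $1-W_{ab}$ lie in $[\eps/3,1]$, so the beta density of each coordinate is at least $(\eps/3)^{\beta_1+\beta_2}/B(\beta_1,\beta_2)$. The cube has side $\eps/3=1/(3n^2)$, and therefore
\[
\Pi(\mathcal W)\ge\Bigl((3n^2)^{1+\beta_1+\beta_2}B(\beta_1,\beta_2)\Bigr)^{-D}\ge2n^{-C_0}
\]
for all $n\ge2$, if $C_0$ is large enough in terms of $K,\beta_1,\beta_2$.
\end{proof}

\end{document}
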